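# A short self-contained proof for fully retroactive approximate range and nearest neighbor searching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodrich and Simons showed that approximate range reporting and approximate nearest neighbor search can be made fully retroactive with logarithmic query and update time. We reprove their theorem deterministically, with the same time and space bounds. The only data structure we import is the balanced binary search tree. The main simplification replaces the generalized van Emde Boas tree by a non-recursive rule: updates round a height down, and queries round a height up.

## 1. Introduction

A *timeline* consists of $n$ time-stamped insertions and deletions of points of $\mathbb R^d$. Let $P_t$ be the set of points present at time $t$. In the fully retroactive model [DIL], an update adds or removes an operation anywhere in the timeline, and a query may refer to any time.

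**Theorem 1** (Goodrich and Simons [GS, Theorem 3.1 and Corollary 3.2]). *Fix $d\ge1$ and $\varepsilon>0$. There is a deterministic structure with $O(n\log n/\log\log n)$ space and $O(\log n)$ amortized update time that answers the following queries in the stated worst-case times.*

*(a) Given $q,r,t$, report a subset of $P_t$ that includes every point within distance $r$ of $q$ and no point farther than $(1+\varepsilon)r$. The time is $O(\log n+k)$, where $k$ is the output size.*

*(b) Given $q,t$, return a $(1+\varepsilon)$-approximate nearest neighbor of $q$ in $P_t$, in time $O(\log n)$.*

**Model.** We use a RAM with words of $\Omega(\log n)$ bits. Times are only compared. Coordinates support the usual constant-time quadtree operations: arithmetic, rounding to a power of two or to a multiple of one, and finding the leading bit in which two numbers differ. They may be word-size numbers or reals with these operations.

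The proof in [GS] needs such operations too. It names the real RAM, but it uses skip quadtrees and compares points by exclusive-or of word-size coordinates. See [BCHR] for this distinction. We use coordinate operations only in Section 2.

### Previous proofs

The difficulty lies in a one-dimensional problem. An *item* has a key from a totally ordered set and a lifetime $[a,b)$, where $a<b\le\infty$. It is *alive* at $t$ if $a\le t<b$. An interval $I$ of keys is given by a constant-time test of whether a key is below, in, or above $I$.

**Theorem 2.** *A set of $n$ items can be maintained deterministically in $O(n\log n/\log\log n)$ space, with insertions and deletions in $O(\log n)$ amortized time. Given $I$ and $t$, the $k$ items alive at $t$ with keys in $I$ can be reported in $O(\log n+k)$ worst-case time. The smallest or largest of them can be found in $O(\log n)$ worst-case time.*

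The reporting bounds are due to Mortensen [Mo]. The search bounds are due to Giyora and Kaplan [GK] and to Blelloch [Bl], who achieve linear space for that query. Faster queries are known with slower updates [Ne], or with randomization and polynomially bounded integer times [CT].

The proof of Theorem 1 in [GS] combines:

- skip quadtrees and their range-query analysis [EGS];
- the generalized van Emde Boas tree of [GK], built on q-heaps [FW] and extended by a recursive reporting procedure following [Mo];
- Willard's labeling structure [Wi], with augmented search trees inside buckets;
- the update and space analysis of [GK], which is cited rather than reproved.

Section 2 together with citations of [Mo] and [GK] would already give Theorem 1, but that would leave the hard part in the cited papers. We therefore also prove Theorem 2 from scratch.

### What is new

The contribution is the proof, not the bounds.

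1. **The van Emde Boas recursion is removed** (Lemma 5). A flat array of small sets, governed by one rounding rule, handles updates, successor search and reporting. There are no summary structures and no charging argument for reporting. This simplifies the core of the proofs in [Mo], [GK] and [GS].
2. **No geometric data structure is used.** Each geometric query becomes $O(1)$ queries of Theorem 2, computed by arithmetic.
3. **The supporting tools are elementary.** Buckets are single packed strings. The q-heap and Willard's structure are replaced by two weaker standard facts, whose short proofs are included.

We keep the outer framework of [Mo, GK]: a high-degree tree over time whose nodes hold bucketed, colored lists. The rounding pattern is the one in Fenwick trees [Fe]. Related choices of trie levels occur in [MPP] and [BBPV], and binary search over levels goes back to [vEB].

## 2. Theorem 2 implies Theorem 1

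Each insertion of a point $p$ in the timeline gives an item with key $p$, which lives until the next operation on $p$. A retroactive update changes $O(1)$ items. We find them in a search tree of the operations, ordered by point and then by time.

It remains to order the keys. We use shifted Z-orders, as in [Ch, LLL]; see also [CHJ].

**The orders.** Fix $D\ge d+2$ with $D+1$ a power of two, and let $U$ range over the powers of $D+1$. For $j=1,\dots,d+1$, consider the complete quadtree with root cube
$$[0,U)^d-\tfrac{jU}{D}(1,\dots,1).$$
This cube contains $(-U/D,U/D)^d$. Replacing $U$ by $(D+1)U$ moves its corner by $jU$ in every coordinate, so the old root is a cube of the new quadtree. Thus these quadtrees form one infinite quadtree $T_j$ covering $\mathbb R^d$. We never store it.

Let $\prec_j$ be the depth-first order that $T_j$ induces on points, with children in lexicographic order. Every cube of $T_j$ is an interval of $\prec_j$. To compare two points in constant time, shift them using a large enough $U$ and inspect the highest bit at which some coordinate differs. To compare a point with a cube not containing it, compare it with the cube's lowest corner.

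We keep one copy of Theorem 2 for each of the $d+1$ orders.

**Covering a ball.** Given $r>0$ and a constant $\eta>0$, let $s$ be the power of two in $(\eta r/(2d),\,\eta r/d]$. Take the cubes of $T_1$ of side $s$ whose closures meet the ball of radius $r$ about $q$. They are disjoint, cover the ball, and have diameter at most $\eta r$. There are $O(1)$ of them, and they can be listed in constant time.

**Proof of (a).** Cover the query ball with $\eta=\varepsilon$ and report the alive items in each cube. If $r=0$, query the interval $\{q\}$ instead.

**Proof of (b).** In each order, find the last point of $P_t$ at or before $q$ and the first at or after $q$. If none exists, $P_t$ is empty. If one equals $q$, return it. Otherwise let $R$ be the least $\ell_1$-distance from $q$ to these points, and let $p$ be a true nearest neighbor, at Euclidean distance $\delta>0$. We claim that
$$\delta\le R\le 2dD\delta .$$

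The lower bound is clear. For the upper bound, let $s$ be the power of two in $(D\delta,2D\delta]$ and take $U\ge s$. In each coordinate, the cubes of side $s$ in $T_j$ have their walls at
$$\tfrac sD\left(-j\tfrac Us+D\mathbb Z\right).$$
Since $U/s$ is a power of two and $D$ is odd, each multiple of $s/D$ is a wall for at most one $j$. Since $\delta<s/D$, each coordinate separates $p$ from $q$ for at most one $j$.

So for some $j$, one cube of side $s$ contains both $p$ and $q$. This cube is an interval of $\prec_j$, so it also contains the point we found on $p$'s side of $q$. Hence $R\le ds\le 2dD\delta$.

Now cover the ball of radius $R$ about $q$ with $\eta=\varepsilon/(2dD)$. Find one alive point in each cube that has one, and return the closest. The cube containing $p$ supplies a point at distance at most $\delta+\eta R\le(1+\varepsilon)\delta$. ∎

## 3. Parameters and two standard tools

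We rebuild in phases. A phase that starts with $n_0$ items inserts them into a new structure and then lasts for $\lfloor n_0/2\rfloor+1$ updates. Put $N=2n_0+4$. At most $N-2$ items occur in the phase, and $N=O(n+1)$ throughout. The preceding phase, if any, had $\Omega(N)$ updates. So it suffices to use $O(N\log N)$ total update time and $O(N\log N/\log\log N)$ words per phase.

All logarithms are binary. Set
$$\tau=\log\log N,\qquad B=3+\lceil(\log N)^{1/6}\rceil,\qquad C=(4B+1)^2=\Theta\big((\log N)^{1/3}\big).$$
There are $C$ *colors*, numbered from $1$, and $Q$ always denotes a set of colors.

A string is *short* if it has $O(C^2)$ bits. For example, $Q$ is short. Consider a polylogarithmic-time function whose arguments are $O(1)$ short strings and one string of $\lceil\frac12\log N\rceil$ bits. It can be tabulated in $O(N)$ time and space at the start of the phase, and then evaluated by a constant-time *lookup*.

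An *entry* is a pair $(i,c)$, where the *position* $i$ is an $O(\log N)$-bit integer and $c$ is a color. A *successor query* $(i,Q)$ asks for a leftmost entry with position at least $i$ and color in $Q$. Predecessor queries are symmetric.

**Lemma 3** (small sets; the idea is from [AFK]). *A set of at most $2C$ entries can be kept in $O(C)$ words, with constant-time insertions, deletions, successor queries and predecessor queries.*

*Proof.* Write each entry as a fixed-length bit string, position first, and keep the strings in the slots of an array. Also keep their compressed binary trie. An inner node records the index of the bit it tests, and a leaf records a slot and a color. The trie has $O(C\tau)$ bits, so it is short.

To insert $z$, descend the trie according to the bits of $z$, reaching a stored string $z'$. Then find the first bit in which $z$ and $z'$ differ. Both steps take $O(1)$ lookups on pieces of $\lceil\frac12\log N\rceil$ bits. No stored string shares a longer prefix with $z$ than $z'$ does. So the new leaf branches off the path to $z'$ at that bit, and one more lookup gives a free slot and the new trie. A deletion is a descent followed by a lookup.

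For a successor query, temporarily insert the marker $(i,0)$ and look up the first leaf to its right with color in $Q$. For a predecessor query, use the marker $(i,C+1)$. ∎

**Lemma 4** (list labeling [IKR]; compare [AL]). *In a list that grows by insertions and has current length $m\le N$, we can maintain integer labels in $[0,2^{\lceil\log m\rceil+3})$ that increase along the list. The total time and the total number of label changes are $O(m\log^2N)$.*

*Proof.* Keep the elements at the leaves of a binary tree. At a node with $s$ leaves, require the sizes of the two subtrees to differ by at most $1+s/\log N$. After an insertion, rebuild the subtree of the highest violating node, if any, in perfect balance.

Put $\rho=\frac12(1+1/\log N)\le\frac34$. If a node has $s$ leaves and its child has $s'$, then $s'\le\rho s+\frac12$, so $s'-2\le\rho(s-2)$. A node at depth $\lceil\log m\rceil$ therefore has at most $2+(1+1/\log N)^{\log m}<5$ leaves. Hence the height is at most $\lceil\log m\rceil+3$. Label each leaf by its root-to-leaf path, padded with zeros to that length.

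A node rebuilt at size $s$ has received more than $s/\log N$ insertions since its creation. So it suffices to charge each insertion $O(\log N)$ at each of its $O(\log N)$ ancestors. Relabeling everything whenever $\lceil\log m\rceil$ grows costs $O(m)$ in total. ∎

## 4. The rounding rule

**Lemma 5.** *Let $M=2^\lambda=O(N)$. A set of entries with positions in $[0,M)$ can be maintained with $O(MC)$ space and initialization time. The following take $O(\tau)$ worst-case time, plus $O(1)$ per entry returned:*

- *inserting or deleting an entry;*
- *a successor or predecessor query;*
- *a witness query $(i,j,Q)$: for each color of $Q$ that occurs in $[i,j]$, return one entry of that color in $[i,j]$.*

*Proof.* For $0\le s\le\lambda$, let $K_s(i)$ be the dyadic interval of length $2^s$ containing $i$. We call it a *block of height $s$*. Each of the $2M-1$ blocks has a *cell*, which is a small set as in Lemma 3.

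An entry is *extreme* in a block if it is the first or last entry of its color in that block. The *reach* of $(i,c)$ is the largest $h$ such that it is extreme in $K_h(i)$. It is then extreme in $K_s(i)$ for all $0\le s\le h$.

Let $\kappa=O(\tau)$ be least with $2^\kappa>\lambda$. For $0\le e\le\kappa$, write $\lfloor x\rfloor_e$ and $\lceil x\rceil_e$ for $x$ rounded down and up to a multiple of $2^e$.

> **Store by rounding down.** An entry $(i,c)$ of reach $h$ is stored in the cells of the blocks containing $i$ at heights $\lfloor h\rfloor_0,\dots,\lfloor h\rfloor_\kappa$.
>
> **Search by rounding up.** The *cover* of a block $K$ of height $g$ consists of the cells of the blocks containing $K$ at heights $\lceil g\rceil_0,\dots,\lceil g\rceil_\kappa$, omitting heights above $\lambda$.

A cell holds only entries that are extreme in its block, so it holds at most $2C$ entries. The key property is:

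$$\text{Every extreme entry of a block is stored in some cell of its cover.}\tag{$*$}$$

To see this, let the block have height $g$ and the entry have reach $h\ge g$. Take the largest $e\le\kappa$ such that $[g,h]$ contains a multiple of $2^e$. This multiple is unique: for $e<\kappa$, one of any two consecutive multiples is a multiple of $2^{e+1}$, and for $e=\kappa$ we have $h<2^\kappa$. Therefore $\lceil g\rceil_e=\lfloor h\rfloor_e$, which proves $(*)$.

For example, reach $13$ rounds down to $13,12,8,0$ and height $5$ rounds up to $5,6,8,16$. They meet at $8$.

*Witness queries.* Let $g$ be the largest height with $K_g(i)\ne K_g(j)$, or $0$ if $i=j$. Then $[i,j]$ is the union of a suffix of $K_g(i)$ and a prefix of $K_g(j)$. So every color occurring in $[i,j]$ has an entry there that is extreme in one of these two blocks.

By $(*)$, it suffices to visit the $O(\tau)$ cells of their covers. In each cell, repeat the successor query $(i,Q)$ for as long as it returns an entry with position at most $j$. Output each such entry and remove its color from $Q$.

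*Successor queries.* Call an entry a *candidate* if its position is at least $i$ and its color is in $Q$. To *probe* a cell is to ask it for its leftmost candidate. Let $z$ be the leftmost candidate found so far.

If $K_s(i)$ contains a candidate, then the last entry of that color in $K_s(i)$ is also a candidate. So by $(*)$, once the cover of $K_s(i)$ has been probed, $K_s(i)$ contains a candidate if and only if it contains $z$.

We use this test to find the least $s$ for which $K_s(i)$ contains a candidate. Test $s=0$ first, and return $z$ if the test succeeds. Otherwise bisect the range $(0,2^\kappa]$, letting every $s>\lambda$ succeed without a probe. When a midpoint $s$ is tested, each $\lceil s\rceil_e$ is either $s$ or the upper end of one of the search ranges so far. Such an upper end is an earlier midpoint or is $2^\kappa>\lambda$. Thus each test needs only one new probe, and the search takes $O(\tau)$ time.

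If the search ends at $\lambda+1$, there is no candidate. Otherwise it ends at an $s$ such that $K_{s-1}(i)$ has no candidate, while the other half $K'$ of $K_s(i)$ has one. Then $K'$ lies to the right of $i$, and a leftmost candidate is the first entry of its color in $K'$. Probing the cover of $K'$ finds it. Predecessor queries are symmetric.

*Updates.* The reach of an entry is determined by its position and those of its two neighbors of the same color. Binary search on the height computes it in $O(\tau)$ time. Inserting or deleting $(i,c)$ therefore affects only that entry and its two neighbors.

Use the queries above to find the two nearest entries of color $c$ on each side of $i$. These determine the old and new reaches of the affected entries. Remove the affected entries from their old cells, then store those still present in their new cells. This takes $O(\tau)$ operations of Lemma 3. ∎

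## 5. From positions to lists

A *colored list* is a sequence of at most $N$ elements, each carrying a set of colors. It starts with one colorless element. Elements are specified by pointers, and the operations are:

- insert a colorless element immediately after a given element;
- add or remove one color of one element;
- $\mathrm{next}(x,Q)$ and $\mathrm{prev}(x,Q)$: return the nearest element strictly after, or strictly before, $x$ that has a color in $Q$;
- $\mathrm{witnesses}(x,y,Q)$: for each color of $Q$ occurring strictly between $x$ and $y$, return one element there with that color.

**Lemma 6.** *Creating a colored list and making $m$ insertions can be done in $O((m+C)\tau)$ total time and $O(m+C)$ words. Every other operation takes $O(\tau)$ worst-case time, plus $O(1)$ per witness.*

*Proof.* Say that an implementation has *overhead $F$* if it meets these bounds with $mF$ in place of $m$.

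*Overhead $C^7$.* Use the labels of Lemma 4 as positions in Lemma 5, with one entry for each color of each element and an array from positions to elements. When labels change, delete the old entries and then insert the new ones. This costs $O(C\tau)$ per changed label. When the label range doubles, start a new instance of Lemma 5; the sizes of these instances sum to $O((m+1)C)$. The overhead is $O(C\log^2N)=O(C^7)$.

*From overhead $F\ge C$ to overhead $F/C$.* Cut the list into *buckets* of consecutive elements, splitting a bucket in half when it reaches $2C$ elements. A bucket stores pointers to its elements in $2C$ slots. It also stores one short string that lists the occupied slots in list order, with their color sets. Each element knows its bucket and slot. Any operation within a bucket takes $O(1)$ lookups, plus one per witness.

Keep the buckets themselves in a colored list of overhead $F$, the *upper list*. There each bucket carries the union of its elements' colors.

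A color change causes at most one color change in the upper list. A query examines the buckets containing its arguments and makes at most one query to the upper list. For witnesses, that query omits the colors already found. One lookup turns each returned bucket into the required element.

Finally, $m$ insertions cause at most $m/C$ splits. Each takes $O(C)$ time and space, one upper insertion and $O(C)$ upper color changes. The overhead is therefore $O(1+F/C)=O(F/C)$.

Applying this step seven times gives overhead $1$. ∎

## 6. Proof of Theorem 2

Break ties among keys, and among lifetime endpoints, by the serial numbers of the items. Regard a query time as coming after all endpoints equal to it. Then all endpoints are distinct, and an item is alive at $t$ exactly when $a<t<b$.

### The tree

We use a weight-balanced B-tree [AV] over time. Each node has a time interval, its *slab*. The root's slab is the whole time axis, and the slabs of a node's children partition its own. The *weight* of a node is the number of endpoints inserted into its slab during the phase, including those of deleted items. Leaves store their endpoints.

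Number the levels from $2$ at the leaves to $H$ at the root, where $H\ge2$ is least with $B^H>2N$. Thus $H=O(\log N/\tau)$. Initially the tree is a path.

When a node of level $\ell$ reaches weight $B^\ell$, we split it, working bottom-up. The root never splits. A leaf splits at its median. An inner node splits after the shortest prefix of its children with total weight at least $B^\ell/4$. Each child weighs less than $B^{\ell-1}\le B^\ell/4$, so both parts weigh at least $B^\ell/4$.

Hence every node of level $\ell$ either weighs at least $B^\ell/4$ or is alone on its level. It follows that:

- a node has at most $4B$ children;
- at most $8N/B^\ell$ splits occur on level $\ell$ during the phase.

Each node keeps its children in a sorted array, so the child containing a given time is found in $O(\tau)$ time. The children also have distinct *names* in $\{1,\dots,4B\}$, unrelated to their order. The left-to-right sequence of names is stored as a short string.

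### The lists

Each node $u$ has a colored list $L(u)$ with a colorless head and tail. It holds, in key order, the current items with an endpoint in the slab of $u$.

An item with lifetime $[a,b)$ has the single color $(\alpha,\beta)$ in $L(u)$. Here $\alpha$ is the name of the child containing $a$, or $0$ if no child does, and $\beta$ is defined likewise for $b$. This gives $(4B+1)^2=C$ colors. A deleted item loses its color and is ignored from then on.

We keep three simple aids:

- Within each list, the elements of each color are doubly linked in order. A newly colored element is linked in using prev and next.
- Each item has a table of its copies, at most two per level, and each copy points to its item.
- A balanced search tree holds all current items in key order.

### Descending

Given an interval $I$, the *boundaries* in a list are the last item $x$ below $I$ and the first item $y$ above $I$. If either does not exist, we use the head or the tail. The search tree gives the boundaries at the root in $O(\log n)$ time.

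Let $v$ be a child of $u$, and let $Q_v$ be the set of colors that mention the name of $v$. The items of $L(v)$ are exactly the items of $L(u)$ with color in $Q_v$. So the left boundary in $L(v)$ is the copy of $x$ if $x$ has such a color, and otherwise the copy of $\mathrm{prev}(x,Q_v)$. If there is no such item, it is the head. The right boundary is symmetric. Thus descending one level takes $O(\tau)$ time.

### Queries

Descend to the leaf whose slab contains $t$. At a step from $u$ to its child $v$, one lookup gives
$$Q=\{(\alpha,\beta):\ \alpha\text{ is }0\text{ or names a child left of }v,\ \ \beta\text{ is }0\text{ or names a child right of }v\}.$$

*The items of $L(u)$ with color in $Q$ are exactly those that are alive at $t$ and absent from $L(v)$.* Indeed, no color in $Q$ mentions $v$. An item absent from $L(v)$ is alive at $t$ exactly when $a$ lies left of the slab of $v$ and $b$ lies right of it. If $\alpha=0$, then $b$ is in the slab of $u$ and $a$ is outside it, so $a$ lies to the left. The case $\beta=0$ is symmetric.

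Call $\mathrm{witnesses}(x,y,Q)$ in $L(u)$. From each witness, follow the same-color links in both directions, reporting items for as long as their keys lie in $I$. At the leaf, enumerate its fewer than $B^2$ items with next and test each one directly.

The item sets along the path are nested, and the root has all items. So each required item is reported exactly once, at the last node of the path whose list contains it. The time is
$$O(\log n+H\tau+B^2\tau+k)=O(\log n+k).$$

To find the smallest required item, call $\mathrm{next}(x,Q)$ at each step instead of reporting. Return the least result in $I$, including the alive items at the leaf. For the largest, use $\mathrm{prev}(y,Q)$.

### Updates

To delete an item, uncolor its $O(H)$ copies and remove it from the search tree.

To insert an item, first add its two endpoints to the tree one at a time, splitting nodes as needed. Then descend to the leaves of both endpoints, with $I$ consisting of the new key. In each list on these paths, insert and color a copy immediately after the left boundary. Finally add the item to the search tree.

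Apart from splits, an update takes $O(H)$ list operations and $O(\log N)$ further time.

Suppose a node $v$ of level $\ell$, with parent $u$, splits. One part keeps the name of $v$, and the other takes a name unused among the children of $u$. All other names stay the same. Enumerate the at most $B^\ell$ items of $L(v)$ in order. Append each to the new list of one or both parts, with the appropriate color, and recolor its copy in $L(u)$. No other color changes. So the split takes $O(B^\ell)$ list operations and $O(B^\ell\tau)$ further time. Since $C=O(B^2)=O(B^\ell)$, this also absorbs the additive $C$ in Lemma 6 for the two new lists.

There are at most $8N/B^\ell$ splits on level $\ell$, so they take $O(N)$ list operations per level. The whole phase therefore takes $O(NH)$ list operations. By Lemma 6, its total time is
$$O(NH\tau)=O(N\log N).$$
All memory allocated in the phase, including discarded lists and the tables of copies, amounts to
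$$O(NH)=O(N\log N/\log\log N)$$
words. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Theorem 1 treats $\varepsilon$ as a constant, but the proof in [GS] gives range query time $O(\varepsilon^{1-d}\log n+k)$. We can match this. For $d=1$, the ball is itself an interval. For $d\ge2$, start from $O(1)$ cubes of side $\Theta(r)$ covering the inner ball. Discard a cube whose closure misses the inner ball, keep one that lies inside the outer ball, and subdivide the rest. A subdivided cube has side $s=\Omega(\varepsilon r)$, and its closure meets the inner sphere. There are $O((r/s)^{d-1})$ such cubes of side $s$, and hence $O(\varepsilon^{1-d})$ cubes in all.
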